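# Semi-Exclusive Leptoproduction: The Cross Section Beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the semi-exclusive process $\gamma_L^*p\to\pi^+Y$ at next-to-leading order for $\Lambda_{QCD}^2\ll -t\sim M_Y^2\ll Q^2$, and sum the logarithms of $Q^2/|t|$. The result is given by the structure functions $F_2$ and $F_L$ and by explicit integrals over the hard kernel of exclusive meson production. At fixed order, factorization into parton distributions and the pion distribution amplitude fails: a collinear divergence remains, and we determine its coefficient. Evolution of the hard kernel makes the divergent integral converge. It then gives a term which is not analytic in the coupling and which, for weak evolution, has relative size $1/\ln(Q^2/|t|)$ instead of $\alpha_s$. A smooth rapidity-gap condition gives a finite cross section without resummation.

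---

This letter concerns the reaction $ep\to e\pi^+Y$, where the momentum transfer $t$ between the virtual photon and the pion is large and $Y$ is an inclusive system much lighter than the $\gamma^*p$ energy $W$. Brodsky, Diehl, Hoyer and Peigné [1] proposed that such semi-exclusive cross sections factorize into parton distributions of the target and a subprocess containing the pion distribution amplitude. They evaluated the subprocess at lowest order. We derive the next-to-leading order (NLO) cross section and show how the factorization has to be amended.

Previous calculations fall into two groups:

1. *Inclusive recoil.* Direct meson production has a long history [2,3]. It has been treated more recently as a power correction to semi-inclusive deep inelastic scattering (DIS) [4], and for general photon virtuality and polarization [5]. The Compton analog of Ref. [1] is given in Ref. [6]. To our knowledge, all calculations of this mechanism in leptoproduction are at tree level.
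2. *Exclusive recoil.* For a given state $Y$ the amplitude factorizes to all orders [7]. Its hard kernel is known at one loop [8] and at two loops [9], but it multiplies a non-perturbative transition matrix element.

What is missing is the radiative correction to the sum over $Y$, which we compute here.

We write $k^\pm=k^0\pm k^3$, use boldface for transverse vectors, and set $\bar x=1-x$ for any fraction $x$. The proton momentum $P$ has a large plus component. With $\tau=-t$, we work at leading power in the limit

$$
\Lambda_{QCD}^2\ll\tau\sim M_Y^2\ll Q^2\sim W^2 , \tag{1}
$$

taking $Q\to\infty$ first. Define $x_S=\tau/(M_Y^2+\tau)$, $\rho=x_B/x_S<1$ and $\kappa=x_BP^+$. The momentum $r$ transferred to the target satisfies

$$
r^+=-\kappa,\qquad \kappa r^-=\rho\tau,\qquad \mathbf r^2=\Delta_\perp^2=\bar\rho\,\tau . \tag{2}
$$

The theorem of Ref. [7] states that, up to powers of $1/Q$, only longitudinal photons contribute. The amplitude is then a convolution of a light-cone matrix element of the target, a hard kernel $T$ and the distribution amplitude $\phi_\pi$. As in Refs. [1,10], we apply it to any state $Y$ of fixed mass. The amplitude is a constant times $\langle Y|J[H]|p\rangle/(\kappa Q)$, where

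$$
J[H]=\bar\psi_d\,\gamma^+\gamma_5\,H(iD^+/\kappa)\,\psi_u , \tag{3}
$$

$$
\begin{aligned}
H(v)&=\alpha_s\int_0^1dz'\,\phi_\pi(z')\,\big[e_d\,T(v-i0,z')-e_u\,T(\bar v-i0,\bar z')\big]\\
&=\alpha_s I\left[\frac{e_u}{v-1+i0}+\frac{e_d}{v-i0}\right]+O(\alpha_s^2).
\end{aligned} \tag{4}
$$

The current removes a $u$-quark with plus momentum $v\kappa$ and creates a $d$-quark with $(v-1)\kappa$. The kernel $T(v,z')=1/(vz')+O(\alpha_s)$ is given at one loop in Eqs. (19)–(21) of Ref. [8]. We use $I=\int dz'\,\phi_\pi/z'$, with $\int dz'\,\phi_\pi=f_\pi/\sqrt{12}$ and $f_\pi=93$ MeV. By charge conjugation, a $\bar d$ in the target sees the function $\tilde H(v)=-H(\bar v)$.

The pion phase space is $\rho^2\tau\,dt\,dx_S/(16\pi^2x_BQ^2)$ and the flux factor is $2Q^2/x_B$. Hence

$$
\frac{d\sigma(ep\to e\pi^+Y)}{dQ^2\,dx_B\,dt\,dx_S}=\frac{\alpha}{\pi}\,\frac{1-y_e}{Q^2x_B}\;\frac{512\pi^2\alpha}{27\,Q^6}\;\mathcal S , \tag{5}
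$$

$$
\mathcal S=\frac{\rho^2\tau}{8\pi\kappa^2}\sum_Y\big|\langle Y|J[H]|p\rangle\big|^2(2\pi)^4\delta^4(P+r-P_Y), \tag{6}
$$

where $y_e$ is the lepton inelasticity and the target spin is averaged. The constant in (5) is fixed by the lowest order, at which $H$ is evaluated at $v=1/\rho$:

$$
\mathcal S^{(0)}=(\alpha_sI)^2\,\frac{\rho^2}{\bar\rho}\Big\{u(x_S)(e_u+\bar\rho e_d)^2+\bar d(x_S)(e_d+\bar\rho e_u)^2\Big\}. \tag{7}
$$

This is the leptoproduction formula of Ref. [1].

Our main result is the following expression for (6) through relative order $\alpha_s$, in the $\overline{\rm MS}$ scheme at a scale $\mu^2\sim\tau$:

$$
\boxed{\begin{aligned}
\mathcal S=\sum_{f=u,\bar d}\bigg\{&|H_B|^2\Big[\bar\rho\,F_2^f+\frac{\rho^2}{4}F_L^f\Big]+\frac{\alpha_sC_F}{\pi}\,\bar\rho\,{\rm Re}(H_B^*V)\,f(x_S)\\
&+\frac{\alpha_s}{2\pi}\int_{x_S}^1\frac{dx}{x}\Big[C_FR_q(x)\,f\Big(\frac{x_S}{x}\Big)+T_RR_g(x)\,g\Big(\frac{x_S}{x}\Big)\Big]\bigg\}
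\end{aligned}} \tag{8}
$$

Here $C_F=4/3$, $T_R=1/2$ and $H_B=H(1/\rho)$. For $f=\bar d$ one interchanges $H$ and $\tilde H$ throughout.

The $F_i^f$ are the contributions of flavor $f$ to the DIS structure functions at virtuality $\tau$, divided by $x_S$ [11]:

$$
\begin{aligned}
F_i^f&=\delta_{i2}f(x_S)+\frac{\alpha_s}{2\pi}\int_{x_S}^1\frac{dx}{x}\Big[C_Fc_{iq}\,f\Big(\frac{x_S}{x}\Big)+T_Rc_{ig}\,g\Big(\frac{x_S}{x}\Big)\Big],\\
c_{2q}&=\Big[\frac{1+x^2}{\bar x}\Big(\ln\frac{\bar x\tau}{x\mu^2}-\frac34\Big)+\frac{9+5x}{4}\Big]_+,\qquad c_{Lq}=2x,\\
c_{2g}&=(x^2+\bar x^2)\ln\frac{\bar x\tau}{x\mu^2}-1+8x\bar x,\qquad c_{Lg}=4x\bar x .
\end{aligned} \tag{9}
$$

The virtual term is

$$
V=\int_0^1dw\,\Big[U(w)\ln\frac{\mu^2}{\tau}+h(w)\Big]\big[H(w/\rho)-H_B\big], \tag{10}
$$

with

$$
\begin{aligned}
w>\rho:\quad&U=\frac{1+w^2-\rho(1+w)}{\bar\rho\,\bar w},& h&=-U\ln\frac{\bar w^2}{\bar\rho}-\frac{\bar w}{\bar\rho},\\
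w<\rho:\quad&U=\frac w\rho+\frac w{\bar w},& h&=-U\ln\frac{w\bar w}{\rho}-\frac w\rho+\frac{(\rho-w)(\bar w-\rho)}{\rho\bar\rho\,\bar w}\ln\frac{\rho-w}{\rho\bar w}.
\end{aligned} \tag{11}
$$

For the real terms put $\zeta=\rho x$, $z=(w-\zeta)/\bar\zeta$, $w'=1+\zeta-w$ and $H_w=H(w/\zeta)$, so that $H_x=H_B$. Then

$$
\begin{aligned}
R_q=\frac1x\int_\zeta^1\frac{dw}{\bar w}\bigg\{&\frac{(w-\zeta)(1+w^2)}{|w-x|}\big(|H_w|^2-|H_B|^2\big)+\frac{\bar\zeta}{\bar x}(1+z^2)\big(|H_1|^2-|H_B|^2\big)\\
&-\frac{2\bar\zeta}{\bar x}\,\theta(w-x)(1+zw)\big({\rm Re}\,H_wH_1^*-|H_B|^2\big)\bigg\},
\end{aligned} \tag{12}
$$

$$
\begin{aligned}
R_g={}&\frac1x\int_\zeta^1dw\,\frac{(w-\zeta)(w^2+\bar w^2)}{|w-x|}\big(|H_w|^2-|H_B|^2\big)\\
&+\frac1x\int_x^{1+\zeta-x}dw\,(w\bar w'+\bar ww')\big({\rm Re}\,H_w\tilde H_{w'}^*+|H_B|^2\big).
\end{aligned} \tag{13}
$$

The last integral is oriented, so it changes sign when its limits cross. Whether (12) and (13) converge at $w=\zeta$ depends on $H$. We return to this after the derivation.

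To derive (8), replace the proton in (6) by a parton of momentum $p=(x_S/x)P$, so that $\kappa=\zeta p^+$. The resulting $\hat{\mathcal S}(x)$ is to be integrated with $dx/x$ times the parton distribution. Since $J$ changes flavor, only $u$, $\bar d$ and gluons contribute at this order. We work in $d=4-2\epsilon$ dimensions with an anticommuting $\gamma_5$, which drops out of the squared amplitudes.

For $H=1$ the operator $J$ is the plus component of a conserved current. Taking the $++$ component of the DIS tensor, and using $P^++r^+/(2x_S)=(1-\rho/2)P^+$, gives

$$
\mathcal S[1]=\sum_f\Big[\bar\rho\,F_2^f+\frac{\rho^2}{4}F_L^f\Big]. \tag{14}
$$

For each flavor we add and subtract $|H_B|^2$ times this known result. The added piece is the first term of (8). The counterterms of the parton distributions multiply the Born term, so they involve $H$ only through $|H_B|^2$ and cancel in the difference. It remains to compute this difference for the virtual and real graphs.

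Consider the virtual graphs in Feynman gauge. Self-energies and graphs with a gluon attached to the operator are scaleless. In the vertex graph, write the gluon momentum as $L+b_1p+b_2(p+r)$ with Feynman parameters $b_1,b_2$, and let $b_3=1-b_1-b_2\ge0$. The denominator becomes $(L^2-b_1b_2\tau)^3$. Terms with derivatives of $H$ vanish, because each contraction with $L^+$ places a second $\gamma^+$ next to the one in (3). Between the spinors the numerator reduces to

$$
\big[2\tau(\bar b_1\bar b_2-\epsilon b_1b_2)+(d-2)^2L^2/d\big]\gamma^+ .
$$

After the integration over $L$, the tree-level factor $H(v)$, with $v=1/\rho$, receives the correction

$$
\frac{\alpha_sC_F}{2\pi}\Big(\frac{4\pi\mu^2}{\tau}\Big)^{\epsilon}\Gamma(1+\epsilon)\int\frac{db_1db_2}{(b_1b_2)^\epsilon}\Big[\frac{(1-\epsilon)(1-2\epsilon)}{\epsilon}-\frac{b_3}{b_1b_2}\Big]H(b_3v+b_2). \tag{15}
$$

Now substitute $b_1=\bar w\bar\beta$ and $b_2=\bar w\beta/\bar\rho$. The argument of $H$ becomes $w/\rho$, and $\beta$ runs from 0 to $\min(1,\beta_*)$, where $\beta_*=w\bar\rho/(\rho\bar w)$. The weight of $H(w/\rho)$ is

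$$
\Big(\frac{\bar\rho}{\bar w^2}\Big)^{\epsilon}\int\frac{d\beta}{(\beta\bar\beta)^\epsilon}\Big[\frac{(1-\epsilon)(1-2\epsilon)}{\epsilon}\,\frac{\bar w}{\bar\rho}-\frac{w}{\bar w}\,\frac{1-\beta/\beta_*}{\beta\bar\beta}\Big]=\frac{U(w)}{\epsilon}+h(w)+O(\epsilon). \tag{16}
$$

For $w>\rho$ the integrals are Euler beta functions. For $w<\rho$ they are elementary after writing $(1-\beta/\beta_*)/(\beta\bar\beta)=1/\beta-\bar\beta_*/(\beta_*\bar\beta)$. This gives (11).

Once $H_B$ is subtracted from $H$, the integrand is integrable at $w=1$ and may be expanded in $\epsilon$. The function $U$ is the known one-loop evolution kernel, so the pole is cancelled by the counterterm of $J$. What remains is (10). Both $U$ and $h$ are Hölder continuous at $w=\rho$ and vanish at $w=0$, so $V$ exists despite the poles of $H$. The one-loop quark matrix element was previously computed with a mass regulator in Ref. [12].

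We turn to the real graphs, $u(p)\to d(k)\,g(l)$ and $g(p)\to d(k)\,\bar u(l)$. Let $z=k^+/(k^++l^+)$, so that $w=1-l^+/p^+$. Then

$$
\mathbf k=z\mathbf r+\boldsymbol\lambda,\qquad \mathbf l=\bar z\mathbf r-\boldsymbol\lambda,\qquad \boldsymbol\lambda^2=z\bar z\,\tau\bar x/x .
$$

In the gauge $A^+=0$ each process has two graphs, and instantaneous terms vanish because $(\gamma^+)^2=0$. We use the light-cone spinors of Ref. [13]. The current gives a factor $2\sqrt{k_1^+k_2^+}$ between partons of momenta $k_1$ and $k_2$. A splitting with quark fraction $z$ and relative transverse momentum $\boldsymbol\lambda$ gives

$$
q\to qg:\ \ \frac{2\,\boldsymbol\varepsilon^*\!\cdot\boldsymbol\lambda\;n(z)}{\sqrt z\,\bar z},\qquad\quad g\to q\bar q:\ \ \frac{2\,\boldsymbol\varepsilon\cdot\boldsymbol\lambda\;m(z)}{\sqrt{z\bar z}} .
$$

Here $n=1$, $m=z$ if the gluon and quark helicities have the same sign, and $n=z$, $m=-\bar z$ otherwise. Including the propagators, the amplitudes are, up to overall phases,

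$$
A_q=4g_st^A\sqrt{k^+p^+}\;\boldsymbol\varepsilon^*\!\cdot\Big[H_w\,n(w)\frac{\mathbf l}{\mathbf l^2}+H_1\,n(z)\frac{\boldsymbol\lambda}{\boldsymbol\lambda^2}\Big], \tag{17}
$$

$$
A_g=4g_st^A\sqrt{k^+l^+}\;\boldsymbol\varepsilon\cdot\Big[H_w\,m(w)\frac{\mathbf l}{\mathbf l^2}-\tilde H_{w'}\,m(\bar w')\frac{\mathbf k}{\mathbf k^2}\Big]. \tag{18}
$$

The two-body phase space is $dz/(8\pi)$ times an average $\langle\cdots\rangle$ over the azimuth of $\boldsymbol\lambda$. Thus

$$
\begin{aligned}
\hat{\mathcal S}_q&=\frac{\alpha_sC_F}{2\pi}\frac{\tau}{x^2}\int dz\,(w-\zeta)\Big\langle\frac{(1+w^2)|H_w|^2}{\mathbf l^2}+\frac{(1+z^2)|H_1|^2}{\boldsymbol\lambda^2}\\
&\hspace{12em}+(1+zw)\,{\rm Re}(H_wH_1^*)\frac{2\,\mathbf l\cdot\boldsymbol\lambda}{\mathbf l^2\boldsymbol\lambda^2}\Big\rangle,\\
\hat{\mathcal S}_g&=\frac{\alpha_sT_R}{2\pi}\frac{\tau}{x^2}\int dz\,(w-\zeta)\bar w\Big\langle\frac{(w^2+\bar w^2)|H_w|^2}{\mathbf l^2}+\frac{(w'^2+\bar w'^2)|\tilde H_{w'}|^2}{\mathbf k^2}\\
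&\hspace{12em}-(w\bar w'+\bar ww')\,{\rm Re}(H_w\tilde H_{w'}^*)\frac{2\,\mathbf k\cdot\mathbf l}{\mathbf k^2\mathbf l^2}\Big\rangle .
\end{aligned} \tag{19}
$$

The second expression is symmetric under $w\leftrightarrow w'$, $H\leftrightarrow\tilde H$. We assign its first term and half of its last term to $f=u$, and the rest to $f=\bar d$.

The subtraction of the local current removes the usual singularities:

- For $\mathbf l\to0$ one has $w\to x$, so $H_w\to H_B$. The limit $\mathbf k\to0$ of $\hat{\mathcal S}_g$ follows by symmetry.
- For $\boldsymbol\lambda\to0$ at fixed $z$ one has $x\to1$, so $H_1\to H_B$. For a soft gluon both $H_w$ and $H_1$ tend to $H_B$.
- For $z\to1$ at fixed $x<1$, the two terms of (17) cancel at leading order.

Each of these singularities is logarithmic and is multiplied by a vanishing difference. Four dimensions therefore suffice for the subtracted integrals.

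The azimuthal averages follow from $\bar z^2\mathbf r^2-\boldsymbol\lambda^2=\bar z\tau(x-w)/x$:

$$
\begin{gathered}
\Big\langle\frac1{\mathbf l^2}\Big\rangle=\frac{x}{\bar z\tau|w-x|},\qquad
\Big\langle\frac{\mathbf l\cdot\boldsymbol\lambda}{\mathbf l^2\boldsymbol\lambda^2}\Big\rangle=-\frac{\theta(w-x)}{\boldsymbol\lambda^2},\\
\Big\langle\frac{2\,\mathbf k\cdot\mathbf l}{\mathbf k^2\mathbf l^2}\Big\rangle=\frac{x\,[{\rm sgn}(x-w)+{\rm sgn}(x-w')]}{z\bar z\,\bar\zeta\,\tau}.
\end{gathered} \tag{20}
$$

For the last one, first reduce the denominators with $2\mathbf k\cdot\mathbf l=\mathbf r^2-\mathbf k^2-\mathbf l^2$ and $\bar z\mathbf k^2+z\mathbf l^2=z\bar z\bar\zeta\tau/x$. Inserting (20) in the subtracted form of (19), with $dz/\bar z=dw/\bar w$, gives (12) and (13). This completes the derivation of (8).

The calculation admits several independent checks.

- For $H=1$, Eq. (15) is the massless quark form factor, proportional to $-1/\epsilon^2-3/(2\epsilon)-4$.
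- For $H=1$ and $x<1$, the integrals in (19) can be done directly. Replace $1/\mathbf l^2$ in the squared terms by $1/(\mathbf l^2+\mu^2)$ with $\mu^2\ll\tau$, and add the $\overline{\rm MS}$ terms $\bar\rho\,\bar x$ for quarks and $2\bar\rho\,x\bar x$ for gluons. In both channels the result is $\bar\rho\,c_2+\rho^2c_L/4$ for every $\rho$, as (14) requires.
- For $H=1/v$, the substitution $b_2=\bar b_1\beta$ separates the integrals in (15), giving

$$
V=\frac1v\Big[\Big(\frac32+\ln v\Big)\ln\frac{\mu^2}{\tau}+4+{\rm Li}_2\Big(1-\frac1v\Big)+\frac{v\ln v}{\bar v}\Big]. \tag{21}
$$

&emsp;The result for $1/\bar v$ follows from $v\to\bar v-i0$. The $\mu$-dependence of (21) cancels that of the one-loop kernel [8]. For $v\to0$ its double logarithm $-\frac12\ln^2v$ cancels the term $+\frac12\ln^2v$ of that kernel.

We now examine the end-point $w\to\zeta$, where the outgoing quark has small $y\equiv k^+/\kappa=(w-\zeta)/\zeta$. Only the first terms of (12) and (13) can diverge there. Together they contribute

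$$
\mathcal S_{\rm end}=\frac{\alpha_s}{2\pi}\,\frac{\rho^2}{\bar\rho}\sum_fB_f\int_0dy\;y\,|H(1+y)|^2, \tag{22}
$$

$$
B_f=\int_{x_S}^1\frac{dx}{x}\Big[C_F\frac{1+\zeta^2}{\bar\zeta}\,f\Big(\frac{x_S}{x}\Big)+T_R(\zeta^2+\bar\zeta^2)\,g\Big(\frac{x_S}{x}\Big)\Big]. \tag{23}
$$

At lowest order $|H(1+y)|^2\to(\alpha_sIe_f)^2/y^2$, so the integral is $\int dy/y$. **The NLO coefficient of the cross section at fixed $t$ and $M_Y$ is therefore infinite.** Three points should be noted.

- Nothing else at this order can cancel the divergence. Its partonic coefficient is positive for all $x<1$ and occurs also for gluons, whereas the virtual graphs are confined to quarks at $x=1$. The counterterms of the parton distributions and of $\phi_\pi$ have already been used, in (9) and (4).
- The divergence is collinear. As $y\to0$, $k^-$ stays finite and $\mathbf k^2=k^+k^-$ vanishes, so the quark moves along the pion while the other parton balances $\Delta_\perp$. The pole of $H$ is the propagator of the gluon that creates the $d\bar d$ pair. Fixing $M_Y$ limits $k^-$, but does not limit the rapidity of this quark.
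- The coefficient can be obtained in a second way. For $\rho\to1$, Eq. (7) gives $\mathcal S\,dt\,dx_S=\sum_fx_Bf(x_B)(\alpha_sIe_f)^2\,\kappa\,dk^-\,d\mathbf k^2/\mathbf k^2$. This is the longitudinal higher-twist fragmentation term of Ref. [3]. Now let an initial-state splitting supply the transverse momentum of the pion. This replaces $f(x_B)$ by $(\alpha_s/2\pi)B_f\,d\Delta_\perp^2/\Delta_\perp^2$ and leaves $\mathbf k^2$ to be integrated, which reproduces (22).

Equation (8) was derived for a general function $H$, so we may use it with the kernel evolved from $Q^2$ down to $\mu^2\sim\tau$. This sums the ladder anticipated in Ref. [1]. Since $J[H]$ is independent of $\mu$, at leading-logarithmic accuracy

$$
\frac{\partial H}{\partial a}=\mathcal UH,\qquad a=\frac{2C_F}{\beta_0}\ln\frac{\alpha_s(\mu^2)}{\alpha_s(Q^2)}, \tag{24}
$$

where $\beta_0=11-2n_f/3$. The operator $\mathcal U$ is the coefficient of $\ln(\mu^2/\tau)$ in (10), or equivalently the pole of the subtracted integral (15). The solution is

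$$
H(v)=\alpha_s(Q^2)\,I(Q^2)\,\big[e_dK_a(\bar v+i0)-e_uK_a(v+i0)\big],\qquad K_a=e^{a\,\mathcal U}\,\frac1{\bar v}. \tag{25}
$$

For $0<a<1$ we claim that

$$
K_a(v)=N_a\,\bar v^{\,a-1}+\int_0^\infty dy\,\frac{\sigma_a(y)}{y+\bar v},\qquad N_a=e^{a(3/2-2\gamma_E)}\,\frac{\Gamma(1-a)}{\Gamma(1+a)}, \tag{26}
$$

and that the integral is bounded at $v=1$. With $\Phi_j(v)={}_2F_1(-j,j+3;2;v)$ and $a-1<j_0<0$, the density is

$$
\begin{aligned}
\sigma_a(y)&=\int_{j_0-i\infty}^{j_0+i\infty}\frac{dj}{2\pi i}\,(2j+3)\,D_j\,\Phi_j(-y),\\
D_j&=e^{a(3/2-2\gamma_E)}\Big\{e^{-a[\psi(j+1)+\psi(j+3)]}-\frac{(j+1)(j+2)\,\Gamma(j+1-a)}{\Gamma(j+3+a)}\Big\}.
\end{aligned} \tag{27}
$$

To prove this, note from (15) that $\mathcal U$ samples its argument only in the triangle with corners $0$, $1$ and $v$. It thus preserves analyticity in the plane cut along $v\ge1$, and it is enough to solve (24) for $0<v<1$. There the eigenfunctions are the Gegenbauer polynomials $\Phi_n$, with eigenvalues $\frac32-2\gamma_E-\psi(n+1)-\psi(n+3)$ [13]. Saalschütz's formula gives the Gegenbauer coefficients of a power,

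$$
\bar v^{\,s-1}=\frac{\Gamma(1+s)}{\Gamma(1-s)}\sum_{n\ge0}(-1)^n(2n+3)\,\frac{(n+1)(n+2)\,\Gamma(n+1-s)}{\Gamma(n+3+s)}\,\Phi_n(v). \tag{28}
$$

Use this with $s=0$ for the initial condition and with $s=a$ for the first term of (26). The difference is

$$
K_a-N_a\bar v^{\,a-1}=\sum_n(-1)^n(2n+3)D_n\Phi_n(v)=\frac i2\int_{j_0-i\infty}^{j_0+i\infty}dj\,\frac{(2j+3)D_j\Phi_j(v)}{\sin\pi j}.
$$

The last step is a Sommerfeld–Watson transformation, as in Ref. [14]. It is allowed because $D_j$ is analytic for ${\rm Re}\,j\ge j_0$ and, by Stirling's formula, is $O(|j|^{-2-2a})$ there. The pole and the discontinuity of the hypergeometric function give the dispersion relation

$$
-\frac{\pi\,\Phi_j(v)}{\sin\pi j}=\frac1{(j+1)(j+2)\,\bar v}+\int_0^\infty dy\,\frac{\Phi_j(-y)}{y+\bar v}. \tag{29}
$$

The first term drops out on closing the $j$-contour to the right. The second gives (26).

To bound the integral in (26), use Laplace's representation

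$$
\Phi_j(-y)=\frac2\pi\int_0^\pi d\theta\,\sin^2\theta\,\big[1+2y+2\sqrt{y(1+y)}\cos\theta\big]^j .
$$

It shows that $|\Phi_j(-y)|\le\Phi_{j_0}(-y)$ on the contour, and that locally the derivative with respect to $\sqrt y$ is $O(|j|)$. Since $(2j+3)D_j=O(|j|^{-1-2a})$, the density $\sigma_a$ is Hölder continuous and is $O(y^{j_0})$ at infinity. Closing the contour to the right gives $\sigma_a(0)=0$. Its Cauchy integral is therefore bounded at $v=1$, which proves the claim.

Shifts of end-point powers under evolution are known for distribution amplitudes [15], and end-point logarithms of the Compton kernel have been resummed in Ref. [16]. Here the shift decides whether the cross section exists. Inserting (25) and (26) in (22), with any fixed upper limit, we find

$$
\int_0dy\;y\,|H(1+y)|^2=\frac{(\alpha_sIe_f)^2}{2a}+\text{terms finite as }a\to0 . \tag{30}
$$

**With the evolved kernel, every term of (8) is finite for $0<a<1$.** We add three comments.

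- Equation (8) is an expansion in $\alpha_s(\tau)$ at fixed $a$. It has next-to-leading logarithmic accuracy if the Born term uses the one-loop $H$ of Ref. [8], evolved with the two-loop kernel [17]. Equation (25) suffices in all the terms of order $\alpha_s$.
- The pole at $a=0$ means that the result is not analytic in the coupling. For weak evolution $a\simeq(\alpha_sC_F/2\pi)\ln(Q^2/\tau)$. Up to terms of order $a$ and $\alpha_s$, Eq. (8) then reduces to (7) with the curly bracket replaced by

$$
u(x_S)(e_u+\bar\rho e_d)^2+\bar d(x_S)(e_d+\bar\rho e_u)^2+\frac{e_u^2B_u+e_d^2B_{\bar d}}{2C_F\ln(Q^2/\tau)}. \tag{31}
$$

&emsp;The new term has no extra power of $\alpha_s$, and it contains the gluon distribution.

- Observables which diverge at fixed order but are finite after resummation are called Sudakov safe in jet physics [18]. At the order computed here, the semi-exclusive cross section is of this type.

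A finite result at fixed order requires the gap to be imposed explicitly. We adapt the smooth photon isolation of Ref. [19]. Let $\eta_i$ be the rapidity of a particle of $Y$, counted toward the pion from the direction of the lowest-order jet $x_SP+r$. For some $\eta_0>0$ demand

$$
\sum_{\eta_i>\eta}k_i^-<r^-e^{-\eta}\qquad\text{for all }\eta\ge\eta_0 . \tag{32}
$$

Soft emissions pass this cut, as do emissions collinear to the beam or to the jet. The cancellations used above are thus unaffected.

The cross section is given by (8) minus the integral of (19) over the rejected events. Both are evaluated with a lower cutoff on $y$, which can then be removed. Indeed, an accepted quark with $y\to0$ has $k^-=O(y^{1/3})$. Since $\tau\bar x/x=2k\cdot l$, this forces $\bar x=O(y^{1/3})$, and $\int dx\,dy/y$ converges.

At fixed $x<1$ and large $\eta_0$, the cut reads $y>{\rm const}\times e^{-2\eta_0}$. Equation (22) then gives, at fixed order,

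$$
\frac{\partial\mathcal S}{\partial\eta_0}\to\frac{\alpha_s}{\pi}\,(\alpha_sI)^2\,\frac{\rho^2}{\bar\rho}\,\big(e_u^2B_u+e_d^2B_{\bar d}\big). \tag{33}
$$

Quarks thus fill the gap with a flat rapidity distribution, which evolution tilts by a factor $e^{-4a\eta_0}$. A flat distribution of gluons has been found at NLO for jet–gap–jet events [20].

Some remarks on the scope of these results are in order.

*1. Other mesons.* The derivation of (8) used only that the current changes flavor and conserves chirality. With the appropriate $H$ it applies to $\pi^-$, $K^\pm$ and longitudinal $\rho^\pm$ production. For $\pi^-$ the lowest-order $d$-quark term is proportional to $(e_d+\bar\rho e_u)^2$ and vanishes at $x_S=2x_B$. The term $e_d^2B_d$ fills this zero.

*2. Higher orders.* The step leading to (6) rests on the all-order theorem of Ref. [7]. We have established the expansion of (6) in parton distributions through relative order $\alpha_s$ only. For small $a$ the integral (30) is dominated by $\ln(1/y)\sim1/a$. Higher orders may contain further powers of $\ln y$ which would correct (31), and we have not computed them.

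*3. Hadronization.* The region $y\lesssim\Lambda_{QCD}^2/\tau$, where $\mathbf k$ is non-perturbative, makes up a fraction of order $(\Lambda_{QCD}^2/\tau)^{2a}$ of the integral (30). This is only an estimate of the hadronization correction, but it suggests a slow decrease with $\tau$. For three flavors and $\alpha_s(\tau)=2\alpha_s(Q^2)$ one has $a\approx0.2$. The cross section with the cut (32) is therefore the better choice for comparison with data.

*4. Real photons and hadron beams.* Our first step requires $Q^2\gg\tau$. The photoproduction formula of Ref. [1], and its proposal for hadron projectiles, are not covered by this calculation.
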